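\documentclass{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\be}{\mathbf e}
\newcommand{\bS}{\mathbf S}
\newcommand{\kk}{\Bbbk}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pd}{\operatorname{pd}}

\title{Vanishing on wonderful varieties without degeneration}
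\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Fink, and Larson proved a vanishing theorem for nef line bundles on the permutohedral variety, and for their inverses, after restriction to a wonderful variety. We give a short proof over any field that uses no degeneration, no Frobenius splitting, and no matroid theory. Nef bundles are treated by induction on hyperplane sections. Their inverses are treated by a resolution indexed by the faces of a polytope. The same two arguments reprove the companion theorem that $h^*$ vectors of arbitrary matroids are Macaulay vectors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and a ground set $[n]=\{1,\dotsc,n\}$. A \emph{root} is a vector $\be_i-\be_j\in\ZZ^n$ with $i\ne j$. A \emph{generalized permutohedron} is a lattice polytope in $\RR^n$ whose edges are parallel to roots. Examples are the simplices $\Delta_S=\operatorname{conv}\{\be_i:i\in S\}$ for nonempty $S\subseteq[n]$. The class is closed under taking faces, Minkowski sums, and negatives.

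Let $T\subseteq\PP(\kk^n)$ be the torus on which the coordinates $x_1,\dotsc,x_n$ are all nonzero. The hyperplanes $u_i=u_j$ cut $N_\RR=\RR^n/\RR(1,\dotsc,1)$ into a fan, whose toric variety is the \emph{permutohedral variety} $X$. Equivalently, $X$ is the closure of $T$ under the embedding in $(\PP^1)^{\binom n2}$ given by the ratios $x_i/x_j$. A generalized permutohedron $P$ determines a globally generated line bundle $\cL_P$ on $X$ and a morphism $f_P\colon X\to\PP(\kk^{P\cap\ZZ^n})$. Every nef line bundle on $X$ arises in this way.

Let $L\subseteq\kk^n$ be a linear subspace lying in no coordinate hyperplane. Its \emph{wonderful variety} $W_L$ is the closure of $\PP L\cap T$ in $X$. It is smooth \cite{dCP95}. Our main purpose is to give a direct proof of the following theorem.

\begin{maintheorem}[Eur--Fink--Larson \cite{EFL25}]\label{thm:A}
For every generalized permutohedron $P\subset\RR^n$, the following hold.
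\begin{enumerate}[label=(\arabic*)]
\item If $a\ge0$, then $H^i(W_L,\cL_P^{\otimes a})=0$ for $i\neq0$. If $a<0$, then $H^i(W_L,\cL_P^{\otimes a})=0$ for $i\ne\dim f_P(W_L)$.
\item The map $H^0(X,\cL_P^{\otimes a})\to H^0(W_L,\cL_P^{\otimes a})$ is onto for all $a\ge0$.
\item $Rf_{P*}\cO_{W_L}\simeq\cO_{f_P(W_L)}$.
\end{enumerate}
\end{maintheorem}

The theorem has a numerical counterpart for any loopless matroid $\M$ on $[n]$. Larson, Li, Payne, and Proudfoot \cite{LLPP24} defined an additive map $\chi(\M,-)\colon K(X)\to\ZZ$, which equals $\chi(W_L,-)$ when $L$ realizes $\M$. If the polynomial $a\mapsto\chi(\M,\cL_P^{\otimes a})$ has degree $d$, define $h^*(\M,\cL_P)=(h_0^*,\dotsc,h_d^*)$ by
\[
(1-t)^{d+1}\sum_{a\ge0}\chi(\M,\cL_P^{\otimes a})\,t^a=h_0^*+h_1^*t+\dotsb+h_d^*t^d .
\]
A \emph{Macaulay vector} is the Hilbert function of an Artinian graded algebra generated in degree $1$.

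\begin{maintheorem}[Eur--Fink--Larson \cite{EFL25}]\label{thm:B}
For every loopless matroid $\M$ on $[n]$ and every generalized permutohedron $P\subset\RR^n$, the vector $h^*(\M,\cL_P)$ is a Macaulay vector.
\end{maintheorem}

Our proof of Theorem~\ref{thm:A} has two steps. The first concerns $a\ge0$. A general linear form $h=\sum_{i\in S}\lambda_ix_i$ cuts $W_L$ in a smaller wonderful variety. By induction, any section of $\cL_P$ on $W_L$ is a combination of monomials plus a multiple of $h$. For a suitable $S$, multiplication by each $x_i$ with $i\in S$ factors through the bundle of a smaller polytope, so the multiple of $h$ is also a combination of monomials. Serre vanishing then disposes of the higher cohomology.

The second step concerns $a<0$. We resolve $\cL_{-P}^{-1}$ by the nef bundles $\cL_F$, where $F$ runs over the faces of $P$. By the first step, its cohomology is computed by a complex of spans of monomials. These spans form a module over the face poset of $P$. Its projective dimension is at most $\dim P-\dim f_P(W_L)$, and this gives the vanishing.

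\subsection*{Organization}
Sections~\ref{sec:regular} and~\ref{sec:vanish} carry out the two steps and prove Theorem~\ref{thm:A}. They use only the smoothness of $W_L$ and textbook facts. Section~\ref{sec:matroids} applies the same steps to a union of torus orbits to prove Theorem~\ref{thm:B}. Section~\ref{sec:discussion} contains two examples and a remark.

\subsection*{Previous work}
The proof in \cite{EFL25} starts from the multigraded Hilbert polynomial of $W_L$. It degenerates $W_L$ twice: to a Borel-fixed subscheme of $(\PP^1)^{\binom n2}$, which is Cohen--Macaulay because matroid complexes are, and to a union of torus orbits in $X$. Frobenius splitting is then applied to both limits. We use none of these steps, and we do not reprove the structural results on degenerations that they yield. We know of no other proof of either theorem in full generality. Liu \cite{Liu25} proved part of Theorem~\ref{thm:A}(1) in characteristic zero. Eur and Larson \cite{EL23} proved Theorem~\ref{thm:B} for Minkowski sums of the simplices $\Delta_S$. Wang \cite{Wan26b} determined the sign of $\chi(\M,\cL^{-1})$ for ample $\cL$ by a topological argument.

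Our first step adapts the inductions that Conca--Herzog \cite{CH03} and Derksen--Sidman \cite{DS02} used to bound the regularity of products and intersections of linear ideals. Lemma~\ref{lem:shrink} is a polytopal form of the fact that polymatroidal ideals are closed under colons by variables \cite{BH13}. Proposition~\ref{prop:resolution} lifts the formula for inverses in McMullen's polytope algebra \cite{McM89} to an exact sequence; see \cite{FLTZ11,AFH20} for general constructions of such sequences. The union of orbits in Section~\ref{sec:matroids}, and the idea of studying it by tropical convexity, come from \cite{EFL25}. Its $K$-class was computed there by degeneration and valuativity, and it can also be read off from Wang's product rule \cite{Wan26a,Wan26b}. Our computation of it is close in spirit to Wang's.

\section{Nef-regular subschemes}\label{sec:regular}

By flat base change, we may assume that $\kk$ is algebraically closed. We follow \cite{CLS11} for toric geometry, and we regard $\cL_P$ as the $\cO_X$-submodule of $\kk(x_1,\dotsc,x_n)$ generated by the \emph{monomials} $x^m$ with $m\in P\cap\ZZ^n$. These form a basis of $H^0(X,\cL_P)$. On the chart of a maximal cone with interior point $u$, the sheaf $\cL_P$ is free on $x^v$, where $v$ is the vertex of $P$ minimizing $u$. We have $\cL_P\otimes\cL_Q=\cL_{P+Q}$, and $\cL_P\subseteq\cL_Q$ whenever $P\subseteq Q$.

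\begin{definition}
A closed subscheme $Z\subseteq X$ is \emph{nef-regular} if, for every generalized permutohedron $P$, the monomials span $H^0(Z,\cL_P)$ and $H^i(Z,\cL_P)=0$ for $i>0$.

For nonempty $S\subseteq[n]$, an \emph{$S$-section} of $Z$ is the zero scheme in $Z$ of a section $h=\sum_{i\in S}\lambda_ix_i$ of $\cL_{\Delta_S}$ that vanishes at no associated point of $Z$.
\end{definition}

The empty scheme is nef-regular. As $\cL_{\Delta_S}$ is globally generated, a general $h$ defines an $S$-section.

\begin{lemma}\label{lem:shrink}
Let $P$ be a generalized permutohedron, and let $S$ be the set of coordinates that are not constant on $P$. For $i\in S$, put $P_i=\{p\in P:p_i\ge1+\min_{q\in P}q_i\}$. Then $P_i$ is a generalized permutohedron, and $P+\be_i\subseteq P_i+\Delta_S$.
\end{lemma}

\begin{proof}
The cutting hyperplane crosses edges of $P$ at lattice points, so $P_i$ is a lattice polytope. An edge of $P_i$ is either part of an edge of $P$ or a slice of a $2$-face. The directions in a $2$-face are spanned by two roots. Either one of them has $i$th coordinate zero, or they are $\be_i-\be_j$ and $\be_i-\be_k$ up to sign and their span contains $\be_j-\be_k$. In both cases the slice is parallel to a root.

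It is enough to check the inclusion at a vertex $v$ of $P$, and it is clear if $v\in P_i$. Otherwise $v_i$ is not maximal, so some edge leaves $v$ in a direction $\be_i-\be_j$. Then $j\in S$ and $v+\be_i-\be_j\in P_i$.
\end{proof}

\begin{proposition}\label{prop:induction}
Suppose that $Z\subseteq X$ has a nef-regular $S$-section for each nonempty $S\subseteq[n]$. Then $H^i(Z,\cL_P)=0$ for all $i>0$ and all $P$. If moreover $H^0(Z,\cO_Z)=\kk$, then $Z$ is nef-regular.
\end{proposition}

\begin{proof}
Let $h=\sum_{i\in S}\lambda_ix_i$ cut out a nef-regular $S$-section $Z'$. For each generalized permutohedron $Q$, there is an exact sequence
\begin{equation}\label{eq:section}
0\longrightarrow(\cL_Q\otimes\cL_{\Delta_S}^{-1})|_Z\xrightarrow{\ h\ }\cL_Q|_Z\longrightarrow\cL_Q|_{Z'}\longrightarrow0 .
\end{equation}
The last term has no higher cohomology. Its sections are combinations of monomials, so they lift to $Z$. Taking $Q=P+\Delta_S$ gives $H^i(Z,\cL_P)\simeq H^i(Z,\cL_{P+\Delta_S})$ for $i>0$. We may therefore add any positive multiple of $\sum_{j<k}\Delta_{\{j,k\}}$ to $P$ without changing these groups. The bundle of that sum is ample, so the groups are zero by Serre vanishing.

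Now assume $H^0(Z,\cO_Z)=\kk$. We show that monomials span $H^0(Z,\cL_P)$ by induction on $|P\cap\ZZ^n|$. If $P$ is a point, this is the assumption. Otherwise, take $S$ as in Lemma~\ref{lem:shrink} and $Q=P$ in \eqref{eq:section}. Modulo monomials, any section of $\cL_P|_Z$ has the form
\[
hs=\sum_{i\in S}\lambda_i\,x_is\qquad\text{with }s\in H^0(Z,\cL_P\otimes\cL_{\Delta_S}^{-1}).
\]
By Lemma~\ref{lem:shrink}, multiplication by $x_i$ factors as $\cL_P\otimes\cL_{\Delta_S}^{-1}\to\cL_{P_i}\to\cL_P$. So $x_is$ comes from $H^0(Z,\cL_{P_i})$, which is spanned by monomials because $P_i$ has fewer lattice points than $P$.
\end{proof}

\begin{corollary}\label{cor:wonderful}
A general $S$-section of $W_L$ is empty or a wonderful variety, and $W_L$ is nef-regular.
\end{corollary}

\begin{proof}
A general $h$ vanishes on no component of $W_L\setminus T$. Its zero scheme is a Cartier divisor on a smooth variety, so its associated points have codimension one and hence lie in $T$. It is thus the scheme-theoretic closure of $\PP(L\cap\ker h)\cap T$, which is empty or equal to $W_{L\cap\ker h}$. The second claim follows from Proposition~\ref{prop:induction} by induction on $\dim L$.
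\end{proof}

The next fact is classical \cite{Edm70}. We include a proof for completeness.

\begin{lemma}\label{lem:normal}
If $P$ and $Q$ are generalized permutohedra, then $(P+Q)\cap\ZZ^n=(P\cap\ZZ^n)+(Q\cap\ZZ^n)$.
\end{lemma}

\begin{proof}
Let $m\in(P+Q)\cap\ZZ^n$, and let $p$ be a vertex of $P\cap(m-Q)$. The smallest faces $F\ni p$ of $P$ and $G\ni m-p$ of $Q$ have no direction in common. Choose bases of roots for their direction spaces. The union is a linearly independent set of roots, so it is a basis of the lattice of integer vectors in its span. If $v\in F$ and $v'\in G$ are vertices, then $(p-v)+(m-p-v')$ is integral. Hence both summands are, and so is $p$.
\end{proof}

\begin{corollary}\label{cor:push}
Let $Z$ be nef-regular, and let $Y$ be its scheme-theoretic image under $f_P$. Then the homogeneous coordinate ring of $Y$ is $\bigoplus_{a\ge0}H^0(Z,\cL_P^{\otimes a})$, and $Rf_{P*}\cO_Z\simeq\cO_Y$. In particular, $H^i(Z,\cL_P^{\otimes a})=H^i(Y,\cO(a))$ for all $i$ and all $a\in\ZZ$.
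\end{corollary}

\begin{proof}
Write $\PP=\PP(\kk^{P\cap\ZZ^n})$. By nef-regularity and Lemma~\ref{lem:normal}, the map $H^0(\PP,\cO(a))\to H^0(Z,\cL_{aP})$ is onto for all $a\ge0$. This gives the first claim. It also shows that $\cO_\PP\to f_{P*}\cO_Z$ is onto, so $f_{P*}\cO_Z=\cO_Y$. For $i>0$ and $a\gg0$, the Leray spectral sequence and Serre vanishing give $H^0(\PP,R^if_{P*}\cO_Z\otimes\cO(a))=H^i(Z,\cL_{aP})=0$. Thus $R^if_{P*}\cO_Z=0$. The last claim follows from the projection formula.
\end{proof}

\section{Vanishing for negative powers}\label{sec:vanish}

Let $P$ be a generalized permutohedron, and orient its faces. A \emph{diagram} on $P$ is a covariant functor $V$ from the poset of nonempty faces of $P$ to finite-dimensional vector spaces. We set $V(\emptyset)=0$. A diagram has a cellular cochain complex
\[
C^\bullet(V)\colon\qquad\bigoplus_{\dim F=0}V(F)\longrightarrow\bigoplus_{\dim F=1}V(F)\longrightarrow\dotsb\longrightarrow V(P),
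\]
with $V(F)$ in degree $\dim F$. Its differentials are the maps $V(F)\to V(G)$ multiplied by incidence signs. The inclusions $\cL_F\subseteq\cL_G$ define a complex of vector bundles in the same way.

\begin{proposition}\label{prop:resolution}
There is an exact sequence of vector bundles on $X$
\[
0\longrightarrow\cL_{-P}^{-1}\longrightarrow\bigoplus_{\dim F=0}\cL_F\longrightarrow\bigoplus_{\dim F=1}\cL_F\longrightarrow\dotsb\longrightarrow\cL_P\longrightarrow0 .
\]
Consequently, if $Z$ is nef-regular and $V_Z(F)=H^0(Z,\cL_F)$, then $H^i(Z,\cL_{-P}^{-1})=H^i(C^\bullet(V_Z))$.
\end{proposition}

\begin{proof}
Translate $P$ so that $0$ is a vertex. Then the complex of the $\cL_F$ is $T$-equivariant. We compute its fiber at the fixed point of a maximal cone with interior point $u$. Let $v(F)$ be the vertex of $F$ minimizing $u$. The fiber of $\cL_F$ has basis $x^{v(F)}$. The inclusion $\cL_F\subseteq\cL_G$ induces the identity on fibers if $v(F)=v(G)$, and zero otherwise. So the fiber complex is a direct sum over the vertices $v$ of $P$, where the summand of $v$ is formed by the faces with $v(F)=v$.

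Let $Q$ be the vertex figure of $P$ at $v$, and let $U$ be the open half-space $\{p:\langle u,p-v\rangle>0\}$. No vertex of $Q$ lies on $\partial U$. The faces $F\neq v$ with $v(F)=v$ correspond to the nonempty faces of $Q$ contained in $U$. The summand of $v$ is therefore the augmented cochain complex of the union $\Gamma$ of these faces, starting in degree $0$. Now $\Gamma$ is a deformation retract of the convex set $Q\cap U$: take the faces of $Q$ that cross $\partial U$ in order of decreasing dimension, and in each one project radially from a relative interior point on $\partial U$. So the summand is exact unless $\Gamma$ is empty. That happens only for the vertex $v_{\max}$ maximizing $u$, whose summand is the line spanned by $x^{v_{\max}}$ in degree $0$.

The set of points of $X$ where the fiber complex has cohomology in positive degree is closed and $T$-stable. It contains no fixed point, so it is empty. Hence the complex is exact in positive degrees, and its kernel in degree $0$ is an equivariant line subbundle. At each fixed point, this bundle has the weight of $x^{v_{\max}}$, as does $\cL_{-P}^{-1}$. An equivariant line bundle on $X$ is determined by these weights, so the kernel is $\cL_{-P}^{-1}$.

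The sequence is locally split, so it stays exact on $Z$, where it is an acyclic resolution of $\cL_{-P}^{-1}|_Z$.
\end{proof}

Let $F$ be a facet of a face $G$ of $P$. We say that $V$ \emph{splits along $F\subset G$} if the natural map $V(-\cap F)\to V$ of diagrams on $G$ has a left inverse.

\begin{proposition}\label{prop:diagram}
Let $V$ be a diagram on $P$, and let $d$ be a function on the nonempty faces of $P$ that is zero on vertices. Suppose that whenever $F$ is a facet of a positive-dimensional face $G$, either
\begin{enumerate}[label=(\roman*)]
\item $d(G)=d(F)$, or
\item $d(G)=d(F)+1$ and $V$ splits along $F\subset G$.
\end{enumerate}
Then $H^i(C^\bullet(V))=0$ for $i<d(P)$.
\end{proposition}

\begin{proof}
Diagrams are modules over the incidence algebra of the face poset. The indecomposable projectives are the diagrams $\kk_F$, equal to $\kk$ on the faces containing $F$ and to $0$ elsewhere. A projective cover of $V$ has one copy of $\kk_F$ for each basis vector of $V(F)$ modulo the images from smaller faces. So minimal projective resolutions commute with the restriction $V\mapsto V|_F$ to the faces of $F$.

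Put $c(F)=\dim F-d(F)\ge0$. We claim that the projective dimension $\pd V$ is at most $c(P)$. We induct on $\dim P$, the case of a point being clear. The hypothesis passes to restrictions and to direct summands, so we may assume that $V$ is indecomposable.

Suppose first that some facet $F$ of $P$ satisfies (ii) and has $V|_F\ne0$. Then $V(-\cap F)$ is a nonzero summand of $V$, so it is isomorphic to $V$. The functor $V'\mapsto V'(-\cap F)$, from diagrams on $F$ to diagrams on $P$, is exact and sends each $\kk_{F'}$ to $\kk_{F'}$. Hence $\pd V\le\pd V|_F\le c(F)=c(P)$.

Otherwise, every facet $F$ of $P$ has either $V|_F=0$ or $\pd V|_F\le c(F)=c(P)-1$. In both cases the $c(P)$-th syzygy in the minimal resolution of $V$ restricts to zero on $F$. (The zeroth syzygy is $V$ itself.) This syzygy is then supported on the single face $P$. So it is a sum of copies of $\kk_P$, which is projective. This proves the claim.

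For $F\ne P$, the interval $[F,P]$ is the face lattice of a nonempty polytope. The complex $C^\bullet(\kk_F)$ is a shift of its augmented cochain complex, so it is exact. The complex $C^\bullet(\kk_P)$ is concentrated in degree $\dim P$. Since $C^\bullet$ is an exact functor, dimension shifting gives $H^i(C^\bullet(V))=0$ for $i<\dim P-c(P)=d(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Corollaries~\ref{cor:wonderful} and~\ref{cor:push} give (2) and (3). They also give (1) when $a\ge0$ or $i>\dim f_P(W_L)$. So let $a<0$, and put $Q=aP$. Then $\cL_P^{\otimes a}=\cL_{-Q}^{-1}$. By Proposition~\ref{prop:resolution}, we must show that the diagram $V=V_{W_L}$ on $Q$ has $H^i(C^\bullet(V))=0$ for $i<\dim f_P(W_L)$.

By nef-regularity, $V(F)$ is the span of the functions $x^m$, for $m\in F\cap\ZZ^n$, in the function field $\kk(L)$. Let $\Lambda_F$ be the lattice of integer vectors parallel to $F$, and put
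\[
K_F=\kk(x^m:m\in\Lambda_F)\subseteq\kk(L),\qquad d(F)=\operatorname{trdeg}_\kk K_F .
\]
Differences of lattice points of $P$ generate $\Lambda_P=\Lambda_Q$, so $d(Q)=\dim f_P(W_L)$. It remains to check the hypothesis of Proposition~\ref{prop:diagram}.

Let $F$ be a facet of a face $G$, and translate so that $0$ is a vertex of $F$. Write $\Lambda_G=\Lambda_F\oplus\ZZ g$, with $g$ pointing to the side of $F$ on which $G$ lies, and let $t=x^g$. Then $K_G=K_F(t)$. If $t$ is algebraic over $K_F$, we are in case (i). If not, then $d(G)=d(F)+1$, and $V(G)$ lies in the polynomial ring $K_F[t]$. Setting $t=0$ fixes the monomials of $F$ and kills the other monomials of $G$. It therefore retracts $V(G')$ onto $V(G'\cap F)$ for all faces $G'$ of $G$ at once, and we are in case (ii).
\end{proof}

\section{Arbitrary matroids}\label{sec:matroids}

Let $\M$ be a loopless matroid on $[n]$. Its \emph{Bergman fan} $\Sigma_\M\subseteq N_\RR$ is the set of $u$ such that $\{i:u_i\ge b\}$ is a flat for every $b\in\RR$ \cite{AK06}. Fix a \emph{generic} $w\in N_\RR$, meaning one that lies in no proper rational subspace. Write $X_\sigma$ for the orbit closure of a closed cone $\sigma$ in the fan of $X$. Following \cite{EFL25}, we put
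\[
\Theta=w+\Sigma_\M,\qquad Z=\bigcup_{\sigma\cap\Theta\ne\emptyset}X_\sigma ,
\]
with the reduced structure on $Z$. We will check directly that Propositions~\ref{prop:induction} and~\ref{prop:diagram} apply to $Z$.

Let $\bS=(S_1,\dotsc,S_k)$ be a sequence of nonempty subsets of $[n]$, with $k\ge0$. It satisfies the \emph{dragon Hall--Rado condition} (DHR) if $\rk_\M(\bigcup_{i\in I}S_i)>|I|$ for all nonempty $I\subseteq[k]$. Put $\eta_\bS=\prod_i(1-[\cL_{\Delta_{S_i}}^{-1}])\in K(X)$. Let $W_\bS$ be obtained from $X$ by taking general $S_i$-sections in turn. By Corollary~\ref{cor:wonderful}, it is empty or a wonderful variety. Let $\Sigma_\bS$ be the Bergman fan of its matroid, or the empty set if $W_\bS$ is empty. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The number $\chi(\M,\eta_\bS)$ is $1$ if $\bS$ satisfies DHR, and $0$ otherwise \cite[Section 7]{LLPP24}. This determines $\chi(\M,-)$ on line bundles, because the $\cL_{\Delta_S}$ generate $\operatorname{Pic}X$ and the classes $1-[\cL_{\Delta_S}^{-1}]$ are nilpotent.
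\item\label{F2} The scheme $W_\bS\cap X_\sigma$ is a product of wonderful varieties if $\sigma\subseteq\Sigma_\bS$, and is empty otherwise. This is the description of the boundary strata in \cite{dCP95}.
\item\label{F3} The set $\Theta\cap\Sigma_\bS$ is nonempty if and only if $\bS$ satisfies DHR. Indeed, by the fan displacement rule \cite{FS97,JY16}, it is nonempty exactly when the Chow class $[\Sigma_\M]\cdot[\Sigma_\bS]=[\Sigma_\M]\cdot\prod_ic_1(\cL_{\Delta_{S_i}})$ is nonzero. This is equivalent to DHR by \cite[Theorems 3.2.3 and 5.2.4]{BES24}.
\item\label{F4} Attach to each root $\be_i-\be_j$ the set $\{i,j\}$. The sets of roots satisfying DHR are the independent sets of a matroid $\mathrm D$, the Dilworth truncation of $\M$ \cite[Theorem 8]{Edm70}.
\end{enumerate}

A subset of $N_\RR$ is \emph{tropically convex} if its preimage in $\RR^n$ is closed under coordinatewise minimum. Such a set is empty or contractible \cite[Theorem 2]{DeS04}. The half-spaces $u_i\le u_j$ are tropically convex. So are translates of Bergman fans, since flats are closed under intersection. Any intersection of these sets is therefore empty or contractible.

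\begin{lemma}\label{lem:class}
We have $\chi(Z,\cL)=\chi(\M,\cL)$ for every line bundle $\cL$ on $X$, and $Z$ is nef-regular.
\end{lemma}

\begin{proof}
Define integers $\mu_\sigma$ by requiring that $\sum_{\sigma\subseteq\tau}\mu_\sigma$ be $1$ for each cone $\tau$ that meets $\Theta$, and $0$ for every other cone. Then the indicator functions satisfy $\mathbf 1_Z=\sum\mu_\sigma\mathbf 1_{X_\sigma}$. Unions of orbit closures are locally defined by squarefree monomial ideals, so their intersections are reduced and their $K$-classes obey inclusion--exclusion. Hence $[\cO_Z]=\sum\mu_\sigma[\cO_{X_\sigma}]$, and
\[
\chi(Z,\eta_\bS)=\sum_\sigma\mu_\sigma\,\chi(\cO_{W_\bS\cap X_\sigma})=\sum_{\sigma\subseteq\Sigma_\bS}\mu_\sigma=\chi_{\mathrm{top}}(\Theta\cap\Sigma_\bS)=\chi(\M,\eta_\bS).
\]
Here $\chi_{\mathrm{top}}$ is the Euler characteristic of singular homology. The second equality uses \ref{F2} and Corollary~\ref{cor:wonderful}. The third holds with any subfan in place of $\Sigma_\bS$: both sides obey inclusion--exclusion, and they agree on a single closed cone by tropical convexity. The fourth follows from tropical convexity, \ref{F3}, and \ref{F1}. This proves the first claim.

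If $Z'$ is obtained from $Z$ by taking $S_i$-sections in turn, then $\chi(\cO_{Z'})=\chi(Z,\eta_\bS)\le1$. We show by induction on dimension that every such nonempty $Z'$, including $Z$, is nef-regular. The first part of Proposition~\ref{prop:induction} shows that $\cO_{Z'}$ has no higher cohomology. So $H^0(Z',\cO_{Z'})=\kk$, and the second part applies.
\end{proof}

For a generalized permutohedron $F$, let $\Phi_F$ be the set of roots parallel to $F$, and let $d(F)$ be the rank of $\Phi_F$ in $\mathrm D$.

\begin{lemma}\label{lem:split}
On any generalized permutohedron $P$, the diagram $V_Z$ and the function $d$ satisfy the hypothesis of Proposition~\ref{prop:diagram}. Moreover, $\dim f_P(Z)\le d(P)$.
\end{lemma}

\begin{proof}
For a set $B$ of roots, let $\pi_B\colon N_\RR\to\RR^B$ be the evaluation map, and put $\Theta_B=\Theta\cap B^\perp$. Sets independent in $\mathrm D$ are linearly independent, since a cycle violates DHR. For linearly independent $B$, the corresponding fan $\Sigma_\bS$ is $B^\perp$. So by \ref{F3}, such a $B$ is independent in $\mathrm D$ exactly when $\Theta_B\ne\emptyset$. This holds for every generic $w$. Hence $\pi_B(\Sigma_\M)$ is all of $\RR^B$ if $B$ is independent in $\mathrm D$, and has smaller dimension otherwise. It follows that
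\begin{equation}\label{eq:rank}
d(F)=\dim\pi_{\Phi_F}(\Sigma_\M).
\end{equation}

If $\sigma$ meets $\Theta$, then $f_P(X_\sigma)$ is the toric variety of a face $F$ of $P$ with $\sigma\subseteq\Phi_F^\perp$. A linear basis chosen from $\Phi_F$ is then independent in $\mathrm D$, so $\dim F\le d(P)$. This proves the second claim.

Now let $F$ be a facet of a face $G$. By \eqref{eq:rank}, the difference $d(G)-d(F)$ is $0$ or $1$. Assume that it is $1$. For a face $G'$ of $G$ and a lattice point $m\in G'$, let $N(G',m)$ be the cone of all $u$ whose minimum on $G'$ is attained at $m$. The monomial $x^m$ is nonzero in $V_Z(G')$ exactly when $N(G',m)$ meets $\Theta$. The nonzero monomials form a basis, since they span and have distinct torus weights. We will show, for $m\in G'\cap F$, that
\begin{equation}\label{eq:meet}
\Theta\cap N(G'\cap F,m)\ne\emptyset\quad\Longrightarrow\quad\Theta\cap N(G',m)\ne\emptyset .
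\end{equation}
Then $V_Z(G'\cap F)$ maps isomorphically onto the sum of the weight spaces of $V_Z(G')$ with weights in $F$. Projection onto that sum is the required splitting.

The tangent cone of $G'$ at $m$ is generated by a set $A$ of roots. The cone $N(G',m)$ is defined by the inequalities $\langle u,\rho\rangle\ge0$ for $\rho\in A$, and $C=N(G'\cap F,m)$ is defined by those for $\rho\in A\cap\Phi_F$. Suppose that $\Theta$ meets $C$. Choose a linearly independent $B\subseteq\Phi_F$ that is maximal subject to $\Theta_B\cap C\ne\emptyset$. By maximality, each root of $A\cap\Phi_F$ outside the span of $B$ is strictly positive on $\Theta_B\cap C$. So $\Theta_B\cap C$ is open and closed in the connected set $\Theta_B$, and hence $\Theta_B\subseteq C$. Maximality now says that $B$ is a basis of $\Phi_F$ in $\mathrm D$.

By \eqref{eq:rank}, the fan $\pi_{\Phi_F}(\Sigma_\M)$ has dimension $|B|$, so its fiber over the generic point $\pi_B(-w)\in\RR^B$ is finite. Thus every vector parallel to $F$ is bounded as a function on $\Theta_B$. As $d(G)>d(F)$, there is $\rho_0\in\Phi_G\setminus\Phi_F$ with $B\cup\{\rho_0\}$ independent in $\mathrm D$. This root takes every real value on $\Theta_B$. Choose its sign so that it points to the side of $F$ on which $G$ lies. Each root of $A\setminus\Phi_F$ is then a positive multiple of $\rho_0$ plus a vector parallel to $F$. So any point of $\Theta_B$ at which $\rho_0$ is large enough lies in $N(G',m)$. This proves \eqref{eq:meet}.
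\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R$ be the homogeneous coordinate ring of $Y=f_P(Z)$. By Lemma~\ref{lem:class} and Corollary~\ref{cor:push}, for $a\ge0$ we have $R_a=H^0(Y,\cO(a))$, the higher cohomology vanishes, and $\dim R_a=\chi(\M,\cL_P^{\otimes a})$. For $a<0$, apply Propositions~\ref{prop:resolution} and~\ref{prop:diagram} and Lemma~\ref{lem:split} to the polytope $aP$. Since $d(aP)=d(P)\ge\dim Y$, we get $H^i(Y,\cO(a))=0$ for $i<\dim Y$. So the local cohomology of $R$ at its irrelevant ideal vanishes below degree $\dim Y+1$, and $R$ is Cohen--Macaulay. Therefore $h^*(\M,\cL_P)$ is the Hilbert function of the quotient of $R$ by a linear system of parameters.
\end{proof}

\section{Discussion and examples}\label{sec:discussion}

Two small examples illustrate the two cases of Proposition~\ref{prop:diagram}. In both, $W_L=\PP^1$.

\begin{example}
Let $L=\{x_1+x_2+x_3=0\}$ and $P=\Delta_{[3]}$. All three facets of $P$ are in case (i). The complex $C^\bullet(V_{W_L})$ is $\kk^3\to\kk^6\to\kk^2$, and its only cohomology is a line in degree $1$. This matches $\cL_{-P}^{-1}|_{W_L}=\cO(-2)$.
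\end{example}

\begin{example}
Let $L=\kk^2$ and $P=a\Delta_{[2]}$ with $a>0$. Both endpoints $v,v'$ of $P$ are in case (ii), and $V_{W_L}=\kk_v\oplus\kk_{v'}\oplus\kk_P^{\oplus(a-1)}$. The first two summands contribute no cohomology, and the rest give $H^1(\PP^1,\cO(-a))=\kk^{a-1}$.
\end{example}

\begin{remark}
The linearity of $L$ enters the proof of Theorem~\ref{thm:A} only through Corollary~\ref{cor:wonderful}. The conclusions of Theorem~\ref{thm:A} therefore hold for every integral nef-regular subscheme of $X$ that meets $T$. For such subschemes, the vanishing for negative powers is a consequence of the statements about nonnegative powers, taken for all $P$ together.
\end{remark}

\end{document}
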